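\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\lk}{\underline{k}}
\newcommand{\uk}{\overline{k}}
\newcommand{\Hs}{H^2_{0,\#}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Optimal convergence of the quasi-reversibility method to the true source in a multi-frequency inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
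\maketitle

\begin{abstract}
Nguyen, Li and Klibanov solve an inverse source problem for the Helmholtz equation by keeping $N$ terms of a Fourier series in the wave number and applying the quasi-reversibility method. Their convergence theorem concerns the truncated model with $N$ fixed. Here, convergence to the true field and the true source is proven as $N\to\infty$ and the noise level $\delta$ tends to zero. The $H^1$ error of the field is $O(\omega)$, where $\omega=\ln\ln(1/\delta)/\ln(1/\delta)$. With an additional penalty, a source in $H^s$ is recovered with $L^2$ error $O(\omega^s)$ for every $s>0$. These rates are shown to be optimal among all methods, in every admissible medium. Neumann data are needed only on an arbitrarily small patch, where they can be computed from the Dirichlet data. The truncated system must not be multiplied by the inverse of the differentiation matrix: with that normalization, the minimizers can diverge even for exact data.
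\end{abstract}

\section{Introduction and the problem statement}

This paper is about the convergence of the numerical method of Nguyen, Li and Klibanov \cite{NLK}, which recovers a source in an inhomogeneous medium from boundary measurements on a bounded interval of wave numbers. Two questions are left open in \cite{NLK}: convergence as the truncation number tends to infinity, and convergence when only Dirichlet data are given. We answer both.

Write $x=(x',z)\in\mathbb R^n$, $n\ge2$. Let $\Omega=(-R,R)^n$ with $R\ge1$, let $\Gamma_+$ be its face $z=R$, and let $\Gamma$ be any nonempty relatively open subset of $\partial\Omega$. Let $I=(\lk,\uk)$ with $0<\lk<\uk$. Set
\[
Lu=\sum_{i,j=1}^n a_{ij}u_{x_ix_j}+\sum_{j=1}^n b_ju_{x_j}+cu,\qquad q=\mathbf n^2,
\]
where $\mathbf n$ is the refractive index. Let $g\in C(\overline I)$ be known and have no zeros. A source $f\in L^2(\Omega)$, extended by zero, generates the field $u(\cdot,k)\in H^2_{\rm loc}(\mathbb R^n)$ by
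\begin{equation}\label{fwd}
Lu+k^2qu=g(k)f\ \text{ in }\mathbb R^n,\qquad
\partial_{|x|}u-\mathrm iku=o(|x|^{(1-n)/2})\ \text{ as }|x|\to\infty .
\end{equation}
The medium is called admissible if the following conditions hold. They are assumed throughout.
\begin{enumerate}
\item The matrix $a=(a_{ij})$ is real, symmetric, Lipschitz and uniformly positive definite.
\item The functions $b_j$ and $c$ are bounded. They may be complex valued.
\item The function $q$ is Lipschitz and strictly positive.
\item $L=\Delta$ and $q=1$ outside $\Omega$.
\item For each $k\in\overline I$, problem \eqref{fwd} has at most one solution.
\end{enumerate}
Condition 5 makes the data well defined, and it holds when $L=\Delta$ \cite{CK}. Some restriction on $q$ is necessary: if $q=0$ on a ball $B$, then $f=L\phi$ gives zero data for all $\phi\in C_0^\infty(B)$.

\begin{problem}[Cauchy data]\label{P1}
Find $f$ from $F=u|_{\partial\Omega\times I}$ and $G=\partial_\nu u|_{\Gamma\times I}$.
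\end{problem}

\begin{problem}[Dirichlet data]\label{P2}
Find $f$ from $F$ alone.
\end{problem}

In \cite{NLK}, where $\Gamma=\Gamma_+$, the function $u/g$ is replaced by $N$ terms of its expansion in the basis of \cite{Kl}. This gives an elliptic system, which is solved by the quasi-reversibility method (QRM) of \cite{LL}. The main result, \cite[Theorem 5.1]{NLK}, assumes that the overdetermined truncated problem has an exact solution $V^*$. It states that the regularized solutions approach $V^*$ in $H^1$ at the rate $C_N\sqrt\delta$. Its proof also needs $a_{in}=0$, $i\ne n$, on the lateral faces. The theorem does not compare the computed functions with $u$ or $f$; see \cite[Remark 2.3]{NLK}.

Related schemes have been studied since then. For a parabolic problem and fixed $N$, a Lipschitz rate is proven in \cite{LN}. Consistency of the truncated equations for large $N$ is proven in \cite{KN} for a coefficient inverse problem. The closest results on the limit $N\to\infty$ are \cite{DLLN,LVDN}. They use a different basis for time dependent problems and prove convergence to a solution of minimal norm. The obstacle to obtaining a rate is that the Carleman constants depend on $N$; see, e.g., \cite{Ne}. We know of no earlier rate of convergence to the true solution for the scheme of \cite{NLK}. Uniqueness and stability for the inverse problem itself are treated in \cite{ACTV,BLT,IL,LZZ}, and for band-limited Fourier data in \cite{IN}. For a diffusion equation with constant coefficients, a conditional stability estimate with the modulus $\omega^s$ below is proven in \cite{QXZZ} by polynomial interpolation in the frequency.

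For small $\delta>0$ put
\[
\omega=\omega(\delta)=\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}.
\]
Our results are as follows.
\begin{enumerate}
\item In the setting of \cite[Theorem 5.1]{NLK}, the rate is $\delta$ in $H^2$, for any $\Gamma$ and with no condition on $a_{in}$ (Theorem \ref{fixed}).
\item As $N\to\infty$ and $\delta\to0$, the QRM converges to the true field at the rate $\omega$ in $H^1$, and to the true source in $L^2$. For $f\in H^s$ the rates become $\omega^{s+1}$ and $\omega^s$, in general after a penalty on the source is added. This is the main result (Theorem \ref{main}). It extends to Problem \ref{P2} (Corollary \ref{dir}).
\item No method has better rates, in any admissible medium (Theorem \ref{opt}).
\item Item 2 uses the residual in the form implemented in \cite[Section 6.2]{NLK}. For the normalized residual of \cite[Theorem 5.1]{NLK}, convergence as $N\to\infty$ is false (Theorem \ref{div}).
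\end{enumerate}
The key fact is that the truncated system is a collocation scheme at $N+1$ real wave numbers in $\overline I$. It allows us to prove a stability estimate whose constants do not depend on $N$.

Section \ref{s2} describes the truncation and proves the collocation property. Section \ref{s3} sets up the QRM. Section \ref{s4} contains a Carleman estimate and its consequences. Convergence is proven in Section \ref{s5}, and sharpness in Section \ref{s6}.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_s$ for the norm of $L^2(I;H^s(\Omega))$. The scalar products for $s=0$ and $s=2$ are $(\cdot,\cdot)$ and $[\cdot,\cdot]$, and $H^{-1}$ is the dual of $H^1_0(\Omega)$. Constants $C$ may depend on the medium, $\Omega$, $\Gamma$, $I$ and $s$, but not on $N$, $m$, $\delta$ or $f$. We will use the inequality
\begin{equation}\label{interp}
\|y\|^{s+1}\le C\|y\|_{H^{-1}}^s\|y\|_{H^s},\qquad y\in H^s(\Omega),\quad s>0,
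\end{equation}
which follows from its version on $\mathbb R^n$ by the universal extension operator of \cite{Ry}.

\section{The numerical method for Problems \ref{P1} and \ref{P2}}\label{s2}

\subsection{The polynomial-exponential basis}

Let $k_0=(\lk+\uk)/2$, and let $X_N$ be the span of $k^je^k$, $0\le j<N$. The derivative $\partial_k$ maps $X_N$ bijectively onto itself. Let $P_N$ be the orthogonal projection of $L^2(I)$ onto $X_N$. The orthonormal basis of \cite{Kl} consists of the functions
\[
\Psi_m(k)=e^{k-k_0}(\gamma_mk^{m-1}+\cdots),\qquad \gamma_m>0,\quad m\ge1,
\]
whose polynomial factors are orthonormal on $I$ for the weight $e^{2(k-k_0)}$. We use three classical facts about such polynomials; see \cite{Sz} for the general theory.
\begin{enumerate}
\item[(B1)] The zeros of $\Psi_m$ are simple, lie in $I$ and interlace with those of $\Psi_{m+1}$. Moreover,
\[
k\Psi_m=\alpha_m\Psi_{m+1}+\beta_m\Psi_m+\alpha_{m-1}\Psi_{m-1},\qquad
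\alpha_m=\frac{\gamma_m}{\gamma_{m+1}}\to\frac{|I|}4,\quad \beta_m\to k_0 .
\]
\item[(B2)] Every subinterval of $I$ of length $C/m$ contains a zero of $\Psi_m$. Indeed, by the Markov--Stieltjes inequalities, the weighted measure of an interval without zeros is at most the sum of two Christoffel numbers. These are $O(1/m)$ by comparison with the Chebyshev weight.
\item[(B3)] Markov's inequality gives $\|\phi'\|_{L^2(I)}+\|\phi\|_{L^\infty(I)}\le CN^2\|\phi\|_{L^2(I)}$ for $\phi\in X_N$.
\end{enumerate}

\begin{lemma}\label{ell}
Let $\ell_m=\int_{-\infty}^{\uk}\Psi_m\,dk$. For large $N$,
\[
(N/C)^N\le|\ell_{N+1}|\le(CN)^N,\qquad \sum_{m\le N}\ell_m^2\le C\ell_{N+1}^2 .
\]
\end{lemma}

\begin{proof}
For $k<\lk$ the function $\Psi_m$ has one sign, and $|\Psi_m|/(\gamma_me^{k-k_0})$ lies between $(\lk-k)^{m-1}$ and $(\uk-k)^{m-1}$. Hence $|\int_{-\infty}^{\lk}\Psi_m\,dk|$ lies between $e^{-|I|/2}G_m$ and $e^{|I|/2}G_m$, where $G_m=\gamma_m(m-1)!$. The claims follow, since $|\int_I\Psi_m\,dk|\le|I|^{1/2}$ and $G_{m+1}/G_m=m/\alpha_m$ is comparable to $m$.
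\end{proof}

\subsection{Truncation of the Fourier series}

Let $v^*=u/g$, and write $v^*(\cdot,k)=\cR(k)f$. Then $(L+k^2q)v^*=f$, so the left side has zero derivative in $k$. Define
\[
\Hs=\{w\in H^2(\Omega): w|_{\partial\Omega}=0,\ \partial_\nu w|_\Gamma=0\},\qquad
\cH_N=X_N\otimes H^2(\Omega),\qquad \cH_N^0=X_N\otimes \Hs,
\]
and
\[
T_Nv=P_N\partial_k\big((L+k^2q)v\big).
\]
We identify $v=\sum_{m\le N}v_m\Psi_m$ with $V=(v_1,\dots,v_N)^T$, so that $\|v\|_s=\|V\|_{H^s}$. The equation $T_Nv=0$ is then the system of \cite{NLK},
\begin{equation}\label{sys}
D_NLV+qS_NV=0\quad\text{in }\Omega .
\end{equation}
Here $D_N$ and $S_N$ are the matrices of the maps $\phi\mapsto\phi'$ and $\phi\mapsto P_N(k^2\phi)'$ on $X_N$. The matrix $D_N$ is triangular with unit diagonal. We do not assume that $P_Nv^*$ solves \eqref{sys}. The next lemma takes the place of that assumption.

\begin{lemma}\label{cons}
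There is $\kappa>0$, independent of $N$ and $f$, such that
\[
\|v^*\|_2\le C\|f\|,\qquad \|v^*-P_Nv^*\|_2+\|T_NP_Nv^*\|_0\le Ce^{-\kappa N}\|f\| .
\]
\end{lemma}

\begin{proof}
Restrict \eqref{fwd} to a ball $B\supset\overline\Omega$ by means of the exterior Dirichlet-to-Neumann map. This gives a Fredholm operator $H^1(B)\to H^1(B)^*$ of index zero, holomorphic in $k$ near $\overline I$. By condition 5 it is invertible on $\overline I$, hence near $\overline I$. By interior regularity, $\cR(k):L^2(\Omega)\to H^2(\Omega)$ is holomorphic there.

Bernstein's theorem on polynomial approximation, applied to $e^{-k}\cR(k)$, now gives $\|v_m^*\|_{H^2}\le Ce^{-2\kappa m}\|f\|$ for the Fourier coefficients of $v^*$. By (B3), both $v^*-P_Nv^*$ and its derivative in $k$ are at most $Ce^{-\kappa N}\|f\|$ in the norm $\|\cdot\|_2$. Finally, $T_Nv^*=0$.
\end{proof}

The source will be computed from a field $v$ as the weighted mean
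\[
\cF v=\int_I\chi(k)(L+k^2q)v(\cdot,k)\,dk,\qquad \chi(k)=|I|^{-1}\partial_k\big((k-\lk)e^{k-\uk}\big).
\]
Since $\int_I\chi\,dk=1$ and $a$ is Lipschitz,
\begin{equation}\label{Fb}
\cF v^*=f,\qquad \|\cF v\|\le C\|v\|_2,\qquad \|\cF v\|_{H^{-1}}\le C\|v\|_1 .
\end{equation}

\subsection{The truncated system is a collocation scheme}

The equation $T_Nv=0$ does not imply that $(L+k^2q)v$ is independent of $k$. We show that it is so at $N+1$ points, up to scalar factors close to $1$. For polynomial Galerkin schemes for ordinary differential equations, a link with collocation is classical \cite{Hu}.

\begin{theorem}\label{col}
For large $N$ there are nodes $\lk<k_1<\dots<k_{N+1}=\uk$ and numbers $\theta_j\in[1/2,3/2]$ with the following properties, where $H$ is any Hilbert space.
\begin{enumerate}
\item[(a)] Every subinterval of $I$ of length $C/N$ contains a node.
\item[(b)] $\|\phi\|_{L^2(I;H)}\le C\max_j\|\phi(k_j)\|_H$ for all $\phi\in X_N\otimes H$.
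\item[(c)] If $y\in X_{N+2}\otimes H$ and $\eta=\|P_Ny'\|_{L^2(I;H)}$, then
\[
\max_j\|y(k_j)-\theta_jy(\uk)\|_H\le C\eta,\qquad
\|y(\uk)\|_H\le C\Big\|\int_I\chi y\,dk\Big\|_H+C\eta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The nodes.} By counting dimensions, there is a real $\rho\in X_{N+2}$, $\rho\ne0$, with
\begin{equation}\label{rho}
P_N\rho'=0,\qquad \rho(\uk)=0 .
\end{equation}
Let $\tilde\rho=\rho$ on $I$ and $\tilde\rho=\rho(\lk)$ on $(-\infty,\lk]$. For $\phi\in X_N$, integration by parts gives $\int_{-\infty}^{\uk}\tilde\rho\phi'\,dk=-\int_I\rho'\phi\,dk=0$. Since $\partial_kX_N=X_N$,
\begin{equation}\label{orth}
\int_{-\infty}^{\uk}\tilde\rho\,\phi\,dk=0\qquad\text{for all }\phi\in X_N .
\end{equation}
Suppose that $\rho$ changes sign at fewer than $N$ points of $I$. Take for $\phi$ the product of $e^k$ and the monic polynomial with exactly these zeros. Then $\tilde\rho\phi$ has one sign, which contradicts \eqref{orth}. Hence $\rho$ has $N$ distinct zeros $k_1<\dots<k_N$ in $I$, and
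\[
\rho(k)={\rm const}\cdot e^k\prod_{j=1}^{N+1}(k-k_j),\qquad k_{N+1}=\uk .
\]
Normalize $\rho$ so that its coefficient of $\Psi_{N+2}$ is $1$.

\textbf{Step 2. Proof of (a).} By \eqref{rho}, $\rho'=\Psi_{N+2}+{\rm const}\cdot\Psi_{N+1}$. By interlacing, $\rho'$ vanishes between consecutive zeros of $\Psi_{N+1}$. The function $\rho'/\rho=1+\sum_j(k-k_j)^{-1}$ is strictly decreasing on each interval without nodes, so there is a node between any two zeros of $\rho'$. Now use (B2).

\textbf{Step 3. Proof of (b).} Let $\varpi=1$ on $I$ and $\varpi=\rho(\lk)/\rho$ on $(-\infty,\lk]$. The product formula gives $0<\varpi(k)\le e^{\lk-k}$ for $k\le\lk$. The functions $\pi_j=\rho/(\rho'(k_j)(k-k_j))$ form a basis of $X_{N+1}$, and $\pi_j(k_i)=\delta_{ij}$. If $i\ne j$, then $\pi_i\pi_j\varpi$ is $\tilde\rho$ times an element of $X_N$. By \eqref{orth}, the $\pi_j$ are orthogonal for the weight $\varpi$. Therefore
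\[
\int_{-\infty}^{\uk}\|\phi\|_H^2\,\varpi\,dk=\sum_j\varpi_j\|\phi(k_j)\|_H^2,\qquad
\varpi_j=\int_{-\infty}^{\uk}\pi_j^2\varpi\,dk>0 .
\]
The scalar choice $\phi=e^k$ shows that $\sum_j\varpi_j\le1+|I|e^{2|I|}$. This proves (b).

\textbf{Step 4. Proof of (c).} Write $y'=\sum_{m\le N}r_m\Psi_m+A\Psi_{N+1}+B\rho'$ with $r_m,A,B\in H$. Then $\sum\|r_m\|_H^2=\eta^2$. Integration over $(-\infty,\uk)$ gives
\[
y(\uk)=\sum_{m\le N}\ell_mr_m+\ell_{N+1}A .
\]
By Lemma \ref{ell}, $A=y(\uk)/\ell_{N+1}+O(\eta)$. Integration over $(k,\uk)$ now gives, uniformly on $\overline I$,
\begin{equation}\label{dec}
y(k)=\theta(k)y(\uk)+B\rho(k)+O(\eta),\qquad
\theta(k)=1-\frac1{\ell_{N+1}}\int_k^{\uk}\Psi_{N+1}(t)\,dt .
\end{equation}
For large $N$ we have $|\theta-1|\le1/2$ on $\overline I$. The first estimate follows with $\theta_j=\theta(k_j)$. Integration by parts and \eqref{rho} give $\int_I\chi\rho\,dk=0$. Since $\chi>0$, integrating \eqref{dec} against $\chi$ gives the second estimate.
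\end{proof}

\section{The quasi-reversibility method}\label{s3}

The input of the method consists of the first $N$ Fourier coefficients of the noisy functions $F/g$ and $G/g$. We use the noise model of \cite[Section 5.1]{NLK}: the input is the pair of Cauchy data of a function
\begin{equation}\label{noise}
\hat v=P_Nv^*+\xi,\qquad \xi\in\cH_N,\quad \|\xi\|_2\le\delta .
\end{equation}
This holds for every $N$ if the errors in $F/g$ and $G/g$ are the Cauchy data of a function whose norm $\|\cdot\|_2$ is at most $\delta$. The set $\hat v+\cH_N^0$ depends only on the input.

\begin{problem}[Minimization problem]
Given $0<\epsilon\le1$, find the minimizer $v_{\min}$ of
\begin{equation}\label{J}
J_\epsilon(v)=\|T_Nv\|_0^2+\epsilon\|v\|_2^2=\int_\Omega|D_NLV+qS_NV|^2dx+\epsilon\|V\|_{H^2}^2
\end{equation}
on $\hat v+\cH_N^0$, and set $f_{\rm comp}=\cF v_{\min}$.
\end{problem}

The functional \eqref{J} has the residual used in the computations of \cite{NLK} and the penalty used in its theory. Theorem 5.1 of \cite{NLK} is stated for the normalized functional
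\[
\widetilde J_\epsilon(v)=\|D_N^{-1}T_Nv\|_0^2+\epsilon\|v\|_2^2 .
\]
For sources in $H^s(\Omega)$ we also consider
\[
J_{\epsilon,s}(v,h)=J_\epsilon(v)+\|\cF v-h\|^2+\epsilon\|h\|_{H^s}^2,\qquad v\in\hat v+\cH_N^0,\quad h\in H^s(\Omega),
\]
again with $f_{\rm comp}=\cF v_{\min}$.

Each of the three functionals is the square of an equivalent Hilbert norm, restricted to a closed affine set. So each has a unique minimizer. For $J_\epsilon$ it satisfies
\begin{equation}\label{euler}
(T_Nv_{\min},T_Ny)+\epsilon[v_{\min},y]=0\qquad\text{for all }y\in\cH_N^0 .
\end{equation}
In particular, $w=v_{\min}-\hat v\in\cH_N^0$ satisfies
\begin{equation}\label{energy}
\|T_Nw\|_0^2+\epsilon\|w\|_2^2=-(T_N\hat v,T_Nw)-\epsilon[\hat v,w].
\end{equation}
For $\widetilde J_\epsilon$ the same identities hold with $D_N^{-1}T_N$ in place of $T_N$.

\section{A Carleman estimate and its consequences}\label{s4}

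We use a weight of Fursikov--Imanuvilov type \cite{FI}, adapted to the edges of the cube. As in \cite{LR}, we add one variable to the elliptic operator.

\begin{lemma}\label{wt}
There is a smooth function $\psi_0$ such that $|\psi_0|\le1$ and $\nabla\psi_0\ne0$ on $\overline\Omega$, and $a\nabla\psi_0\cdot\nu\le0$ almost everywhere on $\partial\Omega\setminus\Gamma$.
\end{lemma}

\begin{proof}
Call a smooth function $\psi$ good at $x\in\partial\Omega$ if $a\nabla\psi\cdot\nu<0$ at $x$ for the outward normal $\nu$ of each closed facet containing $x$. The set of such points is open in $\partial\Omega$. Starting from $\psi=0$, we make $\psi$ good on all faces of dimension $d$, for $d=0,\dots,n-1$ in turn.

Let $S$ be a relatively open face of dimension $d$, and let $\psi$ be good on all faces of lower dimension. The points of $S$ at which $\psi$ is not good form a compact set $S_0\subset S$. Let $y\in\mathbb R^{n-d}$ be the vector of signed inward distances to the facets containing $S$, and let $x''$ be the remaining coordinates. The $yy$ block $a'(x'')$ of $a$ on $S$ is positive definite. So there is a smooth vector function $\zeta(x'')$ such that all entries of $a'\zeta$ are at least $1$.

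Take a smooth $\vartheta\ge0$ which equals $1$ on $S_0$ and vanishes near all other faces of dimension at most $d$. Add $K\vartheta\,\zeta\cdot y$ to $\psi$. On $S$ this lowers each of the numbers $a\nabla\psi\cdot\nu$ by at least $K\vartheta$. For large $K$ the new function is good on $S$, and it is unchanged near the faces already treated.

Thus we may take $\psi$ good on $\partial\Omega$. After adding a small generic linear function, it is still good and its critical points are nondegenerate. Let $B$ be a ball centered on $\Gamma$ with $B\cap\partial\Omega\subset\Gamma$. The connected open set $\Omega\cup B$ contains finitely many critical points. There is a diffeomorphism $\Theta$, equal to the identity outside a compact subset of $\Omega\cup B$, which moves them all into $B\setminus\overline\Omega$. A small positive multiple of $\psi\circ\Theta^{-1}$ is the required function.
\end{proof}

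Let $Q=(-3,3)\times\Omega$ and $\psi(t,x)=\psi_0(x)-t^2$.

\begin{theorem}[Carleman estimate]\label{carl}
There are $p,\tau_0,C>0$ such that, for $\varphi=e^{p\psi}$ and $\tau\ge\tau_0$,
\[
\int_Q\big(\tau|\nabla_{t,x}U|^2+\tau^3|U|^2\big)e^{2\tau\varphi}\le C\int_Q|qU_{tt}+LU|^2e^{2\tau\varphi}
\]
for all $U\in H^2(Q)$ which vanish near $t=\pm3$ and satisfy $U(t,\cdot)\in\Hs$ for almost all $t$. The same estimate holds on $\Omega$, without the variable $t$, for $U\in\Hs$.
\end{theorem}

\begin{proof}
Bounded lower order terms are absorbed for large $\tau$. It is therefore enough to treat real $U$ and the operator $P=\dv(\cA\nabla)$, where $\cA={\rm diag}(q,a)$ and $\nabla=\nabla_{t,x}$. Put
\[
|\zeta|_\cA^2=\cA\zeta\cdot\zeta,\qquad y=e^{\tau\varphi}U,\qquad X=\cA\nabla\varphi,\qquad \sigma=p^2\varphi|\nabla\psi|_\cA^2 .
\]
Then $e^{\tau\varphi}PU=Y_1+Y_2+\tau(2\sigma-P\varphi)y$, where
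\[
Y_1=Py+\tau^2|\nabla\varphi|_\cA^2\,y,\qquad Y_2=-2\tau(X\cdot\nabla y+\sigma y).
\]
With constants independent of $p\ge1$, we have $\partial_iX^l=p^2\varphi\,\partial_i\psi\,(\cA\nabla\psi)^l+O(p\varphi)$ and
\[
\dv X=\sigma+O(p\varphi),\qquad \dv\big(|\nabla\varphi|_\cA^2X\big)=\big(3\sigma+O(p\varphi)\big)|\nabla\varphi|_\cA^2 .
\]
We integrate by parts, which is justified for $y\in H^2(Q)$ by density. On $\partial Q$, $y=0$ and $\nabla y$ is normal. Hence
\begin{align*}
-2\int_Q Py\,(X\cdot\nabla y)&=\int_Q\Big(2p^2\varphi(\cA\nabla\psi\cdot\nabla y)^2-\big(\sigma+O(p\varphi)\big)|\nabla y|_\cA^2\Big)-\int_{\partial Q}(X\cdot\nu)|\nabla y|_\cA^2,\\
-2\int_Q Py\,\sigma y&=2\int_Q\sigma|\nabla y|_\cA^2+2\int_Qy\,\cA\nabla\sigma\cdot\nabla y,
\end{align*}
and
\[
-2\int_Q|\nabla\varphi|_\cA^2\,y\,(X\cdot\nabla y+\sigma y)=\int_Q\big(\sigma+O(p\varphi)\big)|\nabla\varphi|_\cA^2\,y^2 .
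\]
At almost every boundary point, either $\nabla y=0$ or $X\cdot\nu\le0$. So the boundary term is nonnegative, and
\[
\int_QY_1Y_2\ge\tau\int_Q(\sigma-Cp\varphi)\big(|\nabla y|_\cA^2+\tau^2|\nabla\varphi|_\cA^2y^2\big)-C_p\tau\int_Q|y||\nabla y| .
\]
Since $\nabla\psi\ne0$, we can fix $p$ so that $\sigma\ge2Cp\varphi$. For large $\tau$ we obtain
\[
\int_Q(\tau|\nabla y|^2+\tau^3y^2)\le C\int_Q(Y_1+Y_2)^2\le C\int_Q|PU|^2e^{2\tau\varphi}+C\tau^2\int_Qy^2 .
\]
Absorb the last term and return to $U$. The proof on $\Omega$ is the same.
\end{proof}

\begin{corollary}\label{one}
Let $B(x)$ be a bounded matrix function. Vector functions $W$ with components in $\Hs$ satisfy $\|W\|_{H^2}\le C_B\|LW+BW\|$, where $C_B$ depends on $B$ only through a bound for its norm.
\end{corollary}

\begin{proof}
Theorem \ref{carl} on $\Omega$, with a fixed large $\tau$, bounds $\|W\|_{H^1}$. Since $\Omega$ is convex and $a$ is Lipschitz, $\|W\|_{H^2}\le C\|\dv(a\nabla W)\|$ on $H^2\cap H^1_0$ \cite[Theorem 3.2.1.2]{Gr}.
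\end{proof}

\begin{corollary}\label{expsum}
Let $U(t,x)=\sum_{j=1}^m\cosh(t\sqrt{\lambda_j})\,y_j(x)$, where $y_j\in\Hs$ and $0\le\lambda_j\le\uk^2$. Then
\[
\|U(0,\cdot)\|\le C^m\|qU_{tt}+LU\|_{L^2(Q)} .
\]
\end{corollary}

\begin{proof}
Nazarov's form of Tur\'an's lemma \cite{Na} states that, for $\phi(t)=\sum_{j=1}^lc_je^{\mu_jt}$, an interval $J$ and a set $S\subset J$ of positive measure,
\[
\sup_J|\phi|\le e^{|J|\max_j|\operatorname{Re}\mu_j|}\big(C|J|/|S|\big)^{l-1}\sup_S|\phi| .
\]
The set of $t\in(-1,1)$ with $|\phi(t)|\le\|\phi\|_{L^2(-1,1)}$ has measure at least $1$. Hence, for almost every $x$, the function $U$ and its first derivatives satisfy
\begin{equation}\label{turan}
\sup_{|t|\le3}|\phi(t)|\le C^m\|\phi\|_{L^2(-1,1)} .
\end{equation}
Let $Q_1=(-1,1)\times\Omega$. We have $\psi\ge-2$ on $Q_1$, and $\psi\le-3$ for $|t|\ge2$. Apply Theorem \ref{carl} to $\vartheta(t)U$, where $\vartheta\in C_0^\infty(-3,3)$ equals $1$ on $[-2,2]$. This gives
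\[
\|U\|_{H^1(Q_1)}\le Ce^{C\tau}\|qU_{tt}+LU\|_{L^2(Q)}+Ce^{-\tau/C}\|U\|_{H^1(Q)} .
\]
By \eqref{turan}, the last term is absorbed when $\tau$ is a large multiple of $m$. A second use of \eqref{turan} bounds $U(0,\cdot)$.
\end{proof}

\begin{theorem}[Finitely many wave numbers]\label{fin}
Let $m\ge2$, and let $\lambda_1,\dots,\lambda_m\in[\lk^2,\uk^2]$ satisfy $|\lambda_i-\lambda_j|\ge\lk|I|/m$ for $i\ne j$. Suppose that $h\in L^2(\Omega)$, $e_j\in\Hs$ and
\[
(L+\lambda_jq)e_j=h+r_j,\qquad \|r_j\|\le\eta,\qquad j=1,\dots,m.
\]
Then $\|e_1\|_{H^1}\le Cm^{-1}\|h\|+m^{Cm}\eta$.
\end{theorem}

\begin{proof}
By Corollary \ref{one}, $\|e_1\|_{H^2}\le C(\|h\|+\eta)$. So we may assume that $m$ is large. For a family $y=(y_i)$, denote its divided differences by
\[
\Delta_jy=\sum_{i\le j}y_i\prod_{l\le j,\ l\ne i}(\lambda_i-\lambda_l)^{-1}.
\]
The absolute values of the coefficients have sum at most $(Cm)^m$. Put $\eta'=(Cm)^m\eta$ and $u_j=\Delta_je$. Then $u_1=e_1$, and the Leibniz rule gives
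\begin{equation}\label{chain}
\|(L+\lambda_{j+1}q)u_{j+1}+qu_j\|=\|\Delta_{j+1}r\|\le\eta',\qquad 1\le j<m .
\end{equation}

\textbf{Step 1. The function $u_m$ is very small.} Let $U=\Delta_m(\cosh(t\sqrt\lambda)e)$. Then $U(0,\cdot)=u_m$ and
\[
qU_{tt}+LU=h\,\Delta_m\cosh(t\sqrt\lambda)+\Delta_m\big(\cosh(t\sqrt\lambda)r\big).
\]
Cauchy's formula on the circle $|\lambda|=m^2$ gives $|\Delta_m\cosh(t\sqrt\lambda)|\le m^2e^{3m}(2/m^2)^m$ for $|t|\le3$. By Corollary \ref{expsum},
\begin{equation}\label{um}
\|u_m\|\le C_1^m\big(m^{-2m}\|h\|+\eta'\big).
\end{equation}

\textbf{Step 2. An inequality for Rayleigh quotients.} This is a discrete form of logarithmic convexity \cite{AN}. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $L^2(\Omega,q\,dx)$. The operator $A=-q^{-1}\dv(a\nabla)$ is symmetric and positive on $H^2\cap H_0^1$. Put $\cE(y)=\langle Ay,y\rangle$ and $\Lambda(y)=\cE(y)/|y|^2$. We claim that, for nonzero $y,\tilde y\in H^2\cap H^1_0$,
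\begin{equation}\label{ray}
|Ay-\tilde y|\le K\cE(y)^{1/2}\quad\Longrightarrow\quad\Lambda(y)\le\Lambda(\tilde y)+4K^2 .
\end{equation}
We may assume that $|y|=1$ and $\Lambda:=\Lambda(y)>4K^2$. Then $|\tilde y|\ge\Lambda-K\sqrt\Lambda\ge\Lambda/2$. Let $d=Ay-\Lambda y$ and $\tilde d=\tilde y-\Lambda y$. Since $\langle d,y\rangle=0$,
\begin{align*}
\cE(\tilde y)-\Lambda|\tilde y|^2&=2\Lambda\operatorname{Re}\langle d,\tilde d\rangle+\cE(\tilde d)-\Lambda|\tilde d|^2\\
&\ge-\Lambda|d-\tilde d|^2\ge-K^2\Lambda^2\ge-4K^2|\tilde y|^2 .
\end{align*}
This proves \eqref{ray}.

\textbf{Step 3. Conclusion.} Let $E_j=\cE(u_j)^{1/2}$, which is comparable to $\|u_j\|_{H^1}$. By \eqref{chain},
\begin{equation}\label{chain2}
|Au_{j+1}-u_j|\le C_2(E_{j+1}+\eta').
\end{equation}
We may assume that $E_1>\eta'$. Put $\Lambda_0=m^2/(6C_1)$. If $\Lambda(u_1)>\Lambda_0$, then $E_1^2\le|Au_1||u_1|$ gives
\[
E_1\le\Lambda_0^{-1/2}|Au_1|\le Cm^{-1}(\|h\|+\eta),
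\]
as required.

Now let $\Lambda(u_1)\le\Lambda_0$. Let $l\le m$ be the largest index such that $E_j>\eta'$ for all $j\le l$. By \eqref{ray} and \eqref{chain2},
\[
\Lambda(u_j)\le\Lambda_0+16C_2^2m\le2\Lambda_0\qquad\text{for }j\le l .
\]
For $j\le l$ with $j<m$, pairing \eqref{chain2} with $u_j$ gives $|u_j|^2\le E_{j+1}E_j+C_2(E_{j+1}+\eta')|u_j|$. As $E_j\le\sqrt{2\Lambda_0}\,|u_j|$, it follows that
\[
E_j\le\sqrt{2\Lambda_0}\big(\sqrt{2\Lambda_0}+2C_2\big)\max(E_{j+1},\eta')\le3\Lambda_0\max(E_{j+1},\eta').
\]
If $l<m$, iteration gives $E_1\le(3\Lambda_0)^m\eta'$. If $l=m$, it gives $E_1\le(3\Lambda_0)^m|u_m|$, and \eqref{um} yields $E_1\le C2^{-m}\|h\|+m^{Cm}\eta$.
\end{proof}

\section{Convergence analysis}\label{s5}

\subsection{The truncated model with fixed $N$}

\begin{theorem}\label{fixed}
Fix $N$. Suppose, as in \cite{NLK}, that $V^*\in H^2(\Omega)^N$ solves \eqref{sys} and that the input is the pair of Cauchy data of $V^*+\xi$ with $\|\xi\|_{H^2}\le\delta$. Then the minimizer of either $J_\epsilon$ or $\widetilde J_\epsilon$ satisfies
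\[
\|V_{\min}-V^*\|_{H^2}\le C_N\big(\delta+\epsilon\|V^*\|_{H^2}\big).
\]
\end{theorem}

\begin{proof}
Use \eqref{energy} with $\hat v=V^*+\xi$. We have $\|T_N\hat v\|_0\le C_N\delta$, and $\|w\|_2\le C_N\|T_Nw\|_0$ by Corollary \ref{one}. Hence $\|T_Nw\|_0\le C_N(\delta+\epsilon\|\hat v\|_2)$, which gives the claim. The same argument applies to $D_N^{-1}T_N$.
\end{proof}

\subsection{A stability estimate uniform in $N$}

\begin{theorem}\label{stab}
There is $C$ such that, for all integers $m,N$ with $2\le m\le N/C$ and all $w\in\cH_N^0$,
\begin{align}
\|w\|_2&\le C\big(\|\cF w\|+\|T_Nw\|_0\big),\label{st2}\\
\|w\|_1&\le Cm^{-1}\|\cF w\|+m^{Cm}\|T_Nw\|_0 .\label{st1}
\end{align}
\end{theorem}

\begin{proof}
Apply Theorem \ref{col}(c) to $y=(L+k^2q)w$. With $h=y(\uk)$ and $e_j=w(\cdot,k_j)/\theta_j\in\Hs$, we get
\[
\|(L+k_j^2q)e_j-h\|\le C\|T_Nw\|_0,\qquad \|h\|\le C\big(\|\cF w\|+\|T_Nw\|_0\big).
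\]
Corollary \ref{one} and Theorem \ref{col}(b) give \eqref{st2}.

Now fix a node $k_j$. Divide $\overline I$ into $2m$ equal intervals. By Theorem \ref{col}(a), each contains a node. Choose one node from every second interval, in such a way that $k_j$ is chosen. The squares of these $m$ nodes, with $k_j^2$ listed first, satisfy the separation condition of Theorem \ref{fin}. Hence $\|e_j\|_{H^1}$ is bounded by the right side of \eqref{st1}. Since $j$ is arbitrary, Theorem \ref{col}(b) completes the proof.
\end{proof}

\subsection{Convergence rate}

With $\kappa$ from Lemma \ref{cons}, choose
\begin{equation}\label{par}
\epsilon=\delta,\qquad \kappa^{-1}\ln(1/\delta)\le N\le\delta^{-1/5}.
\end{equation}
For example, $N=\lceil\ln^2\delta\rceil$ is allowed for small $\delta$, and this choice does not involve $\kappa$.

\begin{theorem}[Convergence to the true solution]\label{main}
There is $\delta_0>0$, independent of $f$, with the following property. Let $s\ge0$, $f\in H^s(\Omega)$ and $M=1+\|f\|_{H^s}$. Assume \eqref{noise} and \eqref{par} with $0<\delta<\delta_0$. Then
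\begin{align}
\|v_{\min}-v^*\|_1+\|f_{\rm comp}-f\|_{H^{-1}}&\le CM\,\omega(\delta)^{s+1},\label{r1}\\
\|v_{\min}-v^*\|_2+\|f_{\rm comp}-f\|&\le CM\,\omega(\delta)^{s}\label{r2}
\end{align}
in each of the following cases.
\begin{enumerate}
\item[(i)] The functional is $J_\epsilon$ and $s=0$. In this case the left side of \eqref{r2} also tends to zero as $\delta\to0$, for every $f\in L^2(\Omega)$.
\item[(ii)] The functional is $J_\epsilon$, $0<s<1/2$, and $b_j,c$ are Lipschitz on $\mathbb R^n$.
\item[(iii)] The functional is $J_{\epsilon,s}$ and $s>0$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w=v_{\min}-\hat v$. By Lemma \ref{cons}, (B3) and \eqref{par},
\[
\|\hat v-v^*\|_2+\|\cF\hat v-f\|\le CM\delta,\qquad \|T_N\hat v\|_0\le CM\delta+CN^2\delta\le CM\delta^{3/5}.
\]
In view of \eqref{Fb}, it is enough to estimate $w$. Both $J_\delta(\hat v)$ and $J_{\delta,s}(\hat v,f)$ are at most $CM^2\delta$. By minimality, in all three cases,
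\begin{equation}\label{apr}
\|w\|_2\le CM,\qquad \|T_Nv_{\min}\|_0+\|T_Nw\|_0\le CM\delta^{1/2}.
\end{equation}
In \eqref{st1} take $m=\lfloor c_0/\omega\rfloor$, where $c_0>0$ is a small constant. Then $m\ln m\le c_0\ln(1/\delta)$, so $m^{Cm}\le\delta^{-1/4}$. Also $2\le m\le N/C$ for small $\delta$. Therefore
\begin{equation}\label{key}
\|w\|_1\le C\omega\|\cF w\|+CM\delta^{1/4}\le C\omega\|w\|_2+CM\delta^{1/4}.
\end{equation}
Thus \eqref{r1} and \eqref{r2} both follow from the bound $\|w\|_2\le CM\omega^s$.

\emph{Case (i).} This bound is \eqref{apr}. Moreover, \eqref{energy} gives
\begin{equation}\label{var}
\|w\|_2^2\le\frac{\|T_N\hat v\|_0^2}{4\delta}+|[\hat v,w]|\le|[v^*,w]|+CM^2\delta^{1/5}.
\end{equation}
By \eqref{apr} and \eqref{key}, $w\to0$ weakly in $L^2(I;H^2(\Omega))$ as $\delta\to0$. So \eqref{var} shows that $\|w\|_2\to0$.

\emph{Case (ii).} All coefficients are Lipschitz. Difference quotients and the interior $H^2$ estimate show that $\cR(k)$ maps $H_0^1(\Omega)$ to $H^3(\Omega)$, uniformly in $k\in\overline I$. For $s<1/2$, the space $H^s(\Omega)$ is the interpolation space of order $s$ between $L^2(\Omega)$ and $H_0^1(\Omega)$. Hence $\|v^*\|_{2+s}\le CM$. For the same reason,
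\[
\Big|\int_\Omega y_1\overline{y_2}\,dx\Big|\le C\|y_1\|_{H^s}\|y_2\|_{H^{-1}}^s\|y_2\|^{1-s}.
\]
Apply this to the derivatives of $v^*$ and $w$ of order at most two. With \eqref{apr} and \eqref{key}, we get
\[
|[v^*,w]|\le CM\|w\|_1^s\|w\|_2^{1-s}\le CM\omega^s\|w\|_2+CM^2\delta^{s/4}.
\]
Now \eqref{var} gives $\|w\|_2\le CM\omega^s$.

\emph{Case (iii).} Let $(v_{\min},h_{\min})$ be the minimizer and let $e=h_{\min}-f$. By minimality, $\|e\|_{H^s}\le CM$ and $\|\cF w-e\|\le CM\delta^{1/2}$. By \eqref{Fb} and \eqref{key},
\[
\|e\|_{H^{-1}}\le C\omega\|e\|+CM\delta^{1/4}.
\]
So either $\omega\|e\|\le M\delta^{1/4}$, or \eqref{interp} gives $\|e\|^{s+1}\le CM(\omega\|e\|)^s$. In both cases $\|e\|\le CM\omega^s$. Finally, \eqref{st2} gives $\|w\|_2\le CM\omega^s$.
\end{proof}

\begin{remark}
Exact data satisfy \eqref{noise} for every $\delta$. With $\epsilon=\delta=e^{-\kappa N}$, Theorem \ref{main} gives convergence as $N\to\infty$, with $\ln N/N$ in place of $\omega$.
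\end{remark}

\subsection{Dirichlet data}

As noted in \cite[Remark 1.1]{NLK}, Neumann data can be computed by solving the exterior Dirichlet problem. We use them only on a patch $\Gamma$ whose closure lies in the interior of $\Gamma_+$. This avoids the singularities which noise creates at the edges.

\begin{corollary}\label{dir}
In Problem \ref{P2}, let the error in $F/g$ be the trace of a function $\xi$ with $\|\xi\|_2\le\delta$. Define $G$ on $\Gamma$ as the normal derivative of the radiating exterior solution with the noisy Dirichlet data. Then \eqref{noise} holds for all $N$ with $C\delta$ in place of $\delta$. Hence Theorem \ref{main} applies, with the same rates.
\end{corollary}

\begin{proof}
Since $u\in H^2_{\rm loc}$, exact Dirichlet data give the exact $G$. Extend $\xi$ boundedly to $H^2(\mathbb R^n)$ with support in a fixed ball. Let $y$ be the radiating solution of $(\Delta+k^2)y=-(\Delta+k^2)\xi$ outside $\Omega$ with $y|_{\partial\Omega}=0$. The error in $G/g$ is $\partial_z(\xi+y)|_\Gamma$.

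The exterior problem is well posed, so the local $H^1$ norm of $y$ is at most $C\|\xi(\cdot,k)\|_{H^2}$, uniformly in $k\in\overline I$. By interior regularity, the odd reflection of $y$ across $z=R$ obeys the same bound in $H^2$ near $\overline\Gamma$. Multiply it by a cutoff equal to $1$ near $\overline\Gamma$, and restrict to $\Omega$. We obtain $\tilde y$ with zero trace, $\|\tilde y\|_2\le C\delta$ and $\partial_z\tilde y=\partial_zy$ on $\Gamma$. The errors in both data are the Cauchy data of $\xi+\tilde y$.
\end{proof}

\section{Sharpness}\label{s6}

\subsection{No method has a better rate}

Let $m\ge1$ and $0<t_0\le1$. By Bernstein's inequality, $|\phi'(0)|\le(m/t_0)\max_{|t|\le t_0}|\phi|$ for polynomials $\phi$ of degree at most $m$. By the Hahn--Banach theorem, there is a real measure $\mu$ on $[-t_0,t_0]$, of total variation at most $m/t_0$, such that $\int\phi\,d\mu=\phi'(0)$ for these polynomials. Taylor's formula gives
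\begin{equation}\label{E}
\int\frac{\sin kt}{k}\,d\mu(t)=1+E(k),\qquad |E(k)|\le\frac{e^{|k|}|k|^m}{m!},\quad k\in\mathbb C .
\end{equation}
We combine this with finite propagation speed, in the spirit of \cite{CGT}. Let $B_r=\{|x|\le r\}$, and let $C_*$ bound the propagation speed for the equation $qU_{tt}=LU$.

\begin{lemma}\label{wave}
Let $h\in L^2$ be supported in $B_r$, where $r+C_*t_0\le1/2$. There is a function $\cK h$, supported in $B_{r+C_*t_0}$, such that $\|\cK h\|_{H^1}\le Cmt_0^{-1}\|h\|$ and
\[
\cR(k)(h-\cK h)=-E(k)\cR(k)h\quad\text{outside }B_{1/2},\qquad k\in\overline I .
\]
\end{lemma}

\begin{proof}
Let $qU_{tt}=LU$, $U(0)=0$, $U_t(0)=h/q$. For $|t|\le t_0$, the function $U(t)$ is supported in $B_{r+C_*t_0}$, and the energy estimate gives $\|U(t)\|_{H^1}\le C\|h\|$. Put
\[
\cK h=q\int U(t)\,d\mu(t),\qquad Z(t)=\int_0^t\frac{\sin k(t-t')}{k}\,U(t')\,dt' .
\]
Two integrations by parts give $(L+k^2q)Z(t)=qU(t)-k^{-1}\sin(kt)\,h$. Hence $Y=-\int Z\,d\mu$ satisfies
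\[
(L+k^2q)Y=h-\cK h+E(k)h .
\]
The function $Y$ is supported in $B_{1/2}$ and lies in $H^2$ by elliptic regularity. By condition 5, it is the radiating solution for this right side.
\end{proof}

\begin{theorem}[Optimality]\label{opt}
Fix an admissible medium and $s\ge0$. For every small $\delta$ there is $f\in C_0^\infty(\Omega)$ with
\[
\|f\|_{H^s}\le1,\qquad \|f\|\ge\omega^s/C,\qquad \|f\|_{H^{-1}}\ge\omega^{s+1}/C,
\]
whose field $v^*$ coincides near $\partial\Omega$ with a function $\xi$ such that $\|\xi\|_2\le\delta$.

Consequently, no reconstruction method improves the order of any of the four error bounds in \eqref{r1} and \eqref{r2} on the unit ball of $H^s(\Omega)$, even with $\Gamma=\partial\Omega$ and untruncated data.
\end{theorem}

\begin{proof}
Put $m=\lceil2/\omega\rceil$. Then $C^m/m!\le\delta$ for any fixed $C$ and small $\delta$. The sources $h-\cK h$ have very small data, but they need not be smooth in a rough medium. We remove their rough part by iteration.

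Let $h_0$ be supported in $B_{1/4}$ with $\|h_0\|=1$. For $j\ge0$, let $\cK_j$ and $E_j$ correspond to $t_0=2^{-j}t_*$. Let $y_j$ be the standard mollification of $\cK_jh_j$ with radius $\sigma_j=4^{-j}\sigma_*/m$, and put $h_{j+1}=\cK_jh_j-y_j$. Fix first $t_*$ and then $\sigma_*$ small, independently of $m$ and $h_0$. Then all supports stay in $B_{1/2}$, and
\[
\|h_{j+1}\|\le\sigma_j\|\nabla\cK_jh_j\|\le C\sigma_*t_*^{-1}2^{-j}\|h_j\|\le2^{-j-1}\|h_j\| .
\]
Thus $\|h_j\|\le2^{-j(j+1)/2}$. For each integer $l\ge1$,
\[
\sum_j\|y_j\|_{H^l}\le C_l\sum_j\sigma_j^{1-l}\,m2^j\|h_j\|\le C_l'm^l .
\]
Set $f_0=h_0-\sum_jy_j=\sum_j(h_j-\cK_jh_j)$. By Lemma \ref{wave} and \eqref{E}, its field coincides outside $B_{1/2}$ with
\[
\xi_0=-\sum_jE_j(k)\cR(k)h_j,\qquad \|\xi_0\|_2\le C^m/m!\le\delta .
\]

Now take $h_0=\lambda^{n/2}(\partial_1\phi)(\lambda x)$, where $\phi\in C_0^\infty(B_{1/4})$ is real, $\|\partial_1\phi\|=1$ and $\lambda=\lambda_0m$. Integration by parts gives
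\[
\Big|\int h_0\sum_jy_j\,dx\Big|\le Cm/\lambda\le1/2
\]
for a fixed large $\lambda_0$. Hence $\|f_0\|\ge1/2$, and so $\|f_0\|_{H^l}\le C_lm^l\|f_0\|$ for all integers $l\ge1$. By interpolation, $\|f_0\|_{H^s}\le C_sm^s\|f_0\|$ with some $C_s\ge2$. Also $\|f_0\|_{H^{-1}}\ge\|f_0\|^2/\|f_0\|_{H^1}\ge\|f_0\|/(Cm)$. The function $f=f_0/(C_sm^s\|f_0\|)$ has the stated properties.

Zero data are a possible measurement at noise level $\delta$ for both $f$ and $-f$. In any norm, a method therefore errs by at least the norm of $f$ for one of these sources. The same applies to $\pm v^*$, whose norms are bounded below by \eqref{Fb}.
\end{proof}

\subsection{The threshold $s=1/2$}

The next result shows that case (ii) of Theorem \ref{main} fails for $s>1/2$. This is the reason for introducing $J_{\epsilon,s}$. We do not decide the endpoint $s=1/2$ for $J_\epsilon$.

\begin{proposition}
Let $L=\Delta$, $q=1$ and $\Gamma\subset\Gamma_+$. There are $f\in C_0^\infty(\Omega)$ and $C$ such that, under \eqref{noise} and \eqref{par}, the minimizer of $J_\epsilon$ satisfies $\|f_{\rm comp}-f\|\ge\omega^{1/2}/C$ for small $\delta$.
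\end{proposition}

\begin{proof}
Move the origin to the center of the bottom face. Choose $f\in C_0^\infty(\Omega)$ with $\int_Iv^*_{zz}(0,k)\,dk\ne0$. This is possible because, on the $z$ axis, the second $z$ derivative of the fundamental solution has a nonzero leading singularity independent of $k$. The field $v^*$ is smooth. Choose a real $\phi\in C_0^\infty(\{|x'|<1/4\})$ with
\[
\beta:=\int_I\int v^*_{zz}(x',0,k)\phi(x')\,dx'\,dk\ne0 .
\]
Let $\vartheta\in C_0^\infty(-1,1)$ be real and odd with $\vartheta'(0)=1$. Put $m=\lceil2/\omega\rceil$, $\lambda=\lambda_0m$ and $y_0=\lambda^{-3/2}\phi(x')\vartheta(\lambda z)$. Then $\|y_0\|_{H^j}\le C\lambda^{j-2}$ for $j=0,1,2$.

Use \eqref{E} with $t_0=1/4$. Let $Y(\cdot,k)$ be obtained from $y_0$ by the Fourier multiplier
\[
\Theta(\zeta,k)=|\zeta|^2\,\frac{E(k)-E(|\zeta|)}{|\zeta|^2-k^2}.
\]
The function $Y$ is odd in $z$. By the Paley--Wiener theorem it is supported in $B_{3/4}$. So $Y(\cdot,k)\in\Hs$. It is entire in $k$, its $H^2$ norm is $O(m)$ on bounded sets of $k$, and $\partial_k((\Delta+k^2)Y)=E'(k)\Delta y_0$. As in Lemma \ref{cons},
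\[
\|Y-P_NY\|_2+\|T_NP_NY\|_0\le Cm\delta .
\]
By \eqref{euler} with $y=P_NY$ and by \eqref{apr}, we obtain $|[v_{\min},Y]|\le Cm\delta^{1/2}$.

Since $|1+E(r)|\le4m/r$ for $r>0$, we have $|\Theta-1|\le Cm/(1+|\zeta|)+C|E(k)|$ for $k\in\overline I$. Hence, for small $\delta$,
\[
\|Y-y_0\|_{H^j}\le C\lambda_0^{-1}\lambda^{j-2},\qquad j=1,2 .
\]
By the trace inequality $\|y\|_{L^2(\partial\Omega)}^2\le C\|y\|\|y\|_{H^1}$, it follows that $Y_z=\lambda^{-1/2}(\phi+O(1/\lambda_0))$ in $L^2(\{z=0\})$. One integration by parts in the second order terms of the scalar product gives
\[
[v^*,Y]=-\lambda^{-1/2}\big(\beta+O(1/\lambda_0)\big)+O(1/\lambda).
\]
Fix $\lambda_0$ large. Since $\|Y\|_2\le C$, we conclude that $\|v_{\min}-v^*\|_2\ge\omega^{1/2}/C$. The claim follows from \eqref{st2} and \eqref{apr}.
\end{proof}

\subsection{Divergence for the normalized functional}

The last theorem shows that \cite[Theorem 5.1]{NLK} has no counterpart for $N\to\infty$ if $\widetilde J_\epsilon$ is kept. It also covers Algorithm 2 of \cite{NLK}, which solves the Dirichlet problem for \eqref{sys}.

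\begin{theorem}\label{div}
Let the data be exact. Suppose that $\phi(k)=v^*(\cdot,k)|_{\partial\Omega}\in L^2(\partial\Omega)$ has no holomorphic extension to a neighborhood of $[0,\uk]$. This is so if $n=2$, $L=\Delta$, $q=1$ and $\int f\,dx\ne0$.

For each large $N$, let $v^N\in\cH_N$ be either the minimizer of $\widetilde J_{\epsilon_N}$ with any $\epsilon_N\in(0,1]$, or a solution of \eqref{sys} with Dirichlet data $P_N\phi$. Then $\|v^N\|_1>N^{N/20}$ for infinitely many $N$.
\end{theorem}

\begin{proof}
In the example, the Hankel kernel shows that $\phi$ is analytic for $k>0$ and that $\phi(k)=(2\pi)^{-1}\ln k\int f\,dx+O(1)$ as $k\to0$. So it has no such extension. Now suppose that $\|v^N\|_1\le N^{N/20}$ for all large $N$. We will construct the extension.

\textbf{Step 1. A bound on the boundary.} Let $M_N=D_N^{-1}S_N$. The matrix $D_N^{-1}$ represents integration from $-\infty$. By Lemma \ref{ell} and (B3), $\|M_N\|\le K:=(CN)^N$.

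Let $\vartheta$ be a cutoff equal to $1$ near $\partial\Omega$, supported in the boundary layer of width $\sigma=K^{-1/2}$, with derivatives of order $j$ bounded by $C\sigma^{-j}$. The $L^2$ norm of a function on this layer is at most $C\sigma^{1/2}$ times its $H^1(\Omega)$ norm. Thus
\[
\|\vartheta P_Nv^*\|_0\le C\sigma^{1/2},\qquad \|\vartheta P_Nv^*\|_2\le C\sigma^{-3/2},
\]
where constants now depend on $f$. Comparing the minimizer with $\vartheta P_Nv^*$ gives
\[
\|Lv^N+qM_Nv^N\|_0\le CK^{3/4}.
\]
This bound is trivial for a solution of \eqref{sys}. In both cases, $M_Nv^N$ is bounded by $CK^{3/4}N^{N/20}$ in $H^{-1}$ and by $KN^{N/20}$ in $H^1$. The trace inequality and \eqref{interp} give $\|y\|_{L^2(\partial\Omega)}\le C\|y\|_{H^{-1}}^{1/4}\|y\|_{H^1}^{3/4}$. Therefore
\begin{equation}\label{MN}
\|M_NP_N\phi\|_{L^2(I\times\partial\Omega)}\le CK^{15/16}N^{N/20}\le C^NN^{79N/80}.
\end{equation}

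\textbf{Step 2. A recurrence for the data.} Subscripts denote Fourier coefficients. Let $y=k^2P_N\phi-M_NP_N\phi$, so that $P_Ny'=0$. With $\rho$ from Theorem \ref{col}, the function $y-y_{N+2}\rho$ has $k$ dependence in $X_{N+1}$. Its derivative is orthogonal to $X_N$, so it equals $(y_{N+1}-\rho_{N+1}y_{N+2})\Psi_{N+1}$. Integrate over $(-\infty,\uk)$, and compute $y_{N+1}$ and $y_{N+2}$ by (B1):
\begin{equation}\label{rec}
y(\uk)=\ell_{N+1}\alpha_N\Big((\beta_N+\beta_{N+1}-\rho_{N+1}\alpha_{N+1})\phi_N+\alpha_{N-1}\phi_{N-1}\Big).
\end{equation}
Here $\rho_{N+1}<0$. Indeed, with $d=\int_I\Psi_{N+1}\Psi_{N+2}'\,dk=(N+1)/\alpha_{N+1}>0$, we have $\rho'=\Psi_{N+2}+(\rho_{N+1}+d)\Psi_{N+1}$, and so
\[
1+\rho_{N+1}(\rho_{N+1}+d)=\int_I\rho\rho'\,dk=-\tfrac12\rho(\lk)^2\le0 .
\]

\textbf{Step 3. The extension.} By (B3) and \eqref{MN}, $\|y(\uk)\|_{L^2(\partial\Omega)}\le C^NN^{79N/80}$. Now \eqref{rec}, Lemma \ref{ell} and (B1) give
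\[
\|\phi_N\|_{L^2(\partial\Omega)}\le\Big(\frac{|I|}{8k_0}+o(1)\Big)\|\phi_{N-1}\|_{L^2(\partial\Omega)}+C^NN^{-N/80}.
\]
Hence $\limsup\|\phi_N\|_{L^2(\partial\Omega)}^{1/N}\le|I|/(8k_0)$.

The Bernstein ellipse with foci $\lk,\uk$ and parameter $r=4k_0/|I|$ has major semiaxis $|I|(r+r^{-1})/4>k_0$. So it contains $[0,\uk]$ in its interior. By (B3) and Bernstein's bound for the growth of polynomials, $|\Psi_N|\le CN^2r^N$ inside this ellipse. Thus $\sum\phi_N\Psi_N$ converges uniformly there and extends $\phi$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACTV} S.~Acosta, S.~Chow, J.~Taylor and V.~Villamizar, On the multi-frequency inverse source problem in heterogeneous media, \emph{Inverse Problems}, \textbf{28} (2012), 075013.

\bibitem{AN} S.~Agmon and L.~Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.}, \textbf{20} (1967), 207--229.

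\bibitem{BLT} G.~Bao, J.~Lin and F.~Triki, A multi-frequency inverse source problem, \emph{J. Differential Equations}, \textbf{249} (2010), 3443--3465.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.}, \textbf{17} (1982), 15--53.

\bibitem{CK} D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd edition, Springer, 2013.

\bibitem{DLLN} T.~D. Dang, C.~V. Le, K.~D. Luu and L.~H. Nguyen, Recovery of initial displacement and velocity in anisotropic elastic systems by the time dimensional reduction method, arXiv:2506.13000.

\bibitem{FI} A.~V. Fursikov and O.~Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

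\bibitem{Hu} B.~L. Hulme, One-step piecewise polynomial Galerkin methods for initial value problems, \emph{Math. Comp.}, \textbf{26} (1972), 415--426.

\bibitem{IN} M.~Isaev and R.~G. Novikov, H\"older-logarithmic stability in Fourier synthesis, arXiv:2005.01414.

\bibitem{IL} V.~Isakov and S.~Lu, Inverse source problems without (pseudo) convexity assumptions, \emph{Inverse Probl. Imaging}, \textbf{12} (2018), 955--970.

\bibitem{Kl} M.~V. Klibanov, Convexification of restricted Dirichlet to Neumann map, \emph{J. Inverse Ill-Posed Probl.}, \textbf{25} (2017), 669--685.

\bibitem{KN} M.~V. Klibanov and D.-L. Nguyen, Convergence of a series associated with the convexification method for coefficient inverse problems, arXiv:2004.05660.

\bibitem{LL} R.~Latt\`es and J.-L. Lions, \emph{The Method of Quasi-Reversibility}, Elsevier, 1969.

\bibitem{LVDN} T.~T. Le, C.~B. Van, T.~D. Dang and L.~H. Nguyen, Inverse initial data reconstruction for Maxwell's equations via time-dimensional reduction method, arXiv:2506.20777.

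\bibitem{LR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations}, \textbf{20} (1995), 335--356.

\bibitem{LZZ} P.~Li, J.~Zhai and Y.~Zhao, Stability for the acoustic inverse source problem in inhomogeneous media, \emph{SIAM J. Appl. Math.}, \textbf{80} (2020).

\bibitem{LN} Q.~Li and L.~H. Nguyen, Recovering the initial condition of parabolic equations from lateral Cauchy data via the quasi-reversibility method, arXiv:1902.07637.

\bibitem{Na} F.~L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{St. Petersburg Math. J.}, \textbf{5} (1994), 663--717.

\bibitem{Ne} N.~Neupane, A Carleman--Picard framework for inverse initial-data recovery in $K$-component coupled nonlinear Schr\"odinger systems, arXiv:2612.03073.

\bibitem{NLK} L.~H. Nguyen, Q.~Li and M.~V. Klibanov, A convergent numerical method for a multi-frequency inverse source problem in inhomogenous media, arXiv:1901.10047.

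\bibitem{QXZZ} D.~Qiu, X.~Xu, R.~Zhao and Y.~Zhao, Stability for a multi-frequency inverse source problem in diffusion-based tomography, arXiv:2611.22501.

\bibitem{Ry} V.~S. Rychkov, On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains, \emph{J. London Math. Soc.}, \textbf{60} (1999), 237--257.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition, American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
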